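\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\let\epsilon\varepsilon
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Essential finite generation and the trace]{Essential finite generation of valuation rings by means of the trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a finite extension of algebraic function fields of characteristic zero, and let $\omega$ be a valuation of $L$ with restriction $\nu$ to $K$. Cutkosky proved that $V_\omega$ is essentially finitely generated over $V_\nu$ exactly when the initial index and the ramification index of the extension agree. We give a short proof of both implications from two properties of the trace of $L/K$. It uses no resolution of singularities, henselization or theory of the defect, and it applies to all valued fields of residue characteristic zero. A separate dimension count gives a short proof of Datta's generalization to arbitrary characteristic.
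\end{abstract}

\maketitle

\section{Introduction}\label{SecInt}

Let $L/K$ be a finite extension of fields, $\omega$ a valuation of $L$ and $\nu$ its restriction to $K$. We write $V_\nu\subset V_\omega$ for the valuation rings, $m_\nu$ and $m_\omega$ for their maximal ideals, and $\Gamma_\nu\subset\Gamma_\omega$ for the value groups. The ramification index, the inertia index and the defect are the positive integers
$$
e(\omega|\nu)=[\Gamma_\omega:\Gamma_\nu],\quad
f(\omega|\nu)=[V_\omega/m_\omega:V_\nu/m_\nu],\quad
d(\omega|\nu)=\frac{[L^h:K^h]}{e(\omega|\nu)f(\omega|\nu)},
$$
where the superscript $h$ denotes henselization. Call $\gamma\in\Gamma_\omega$ {\it initial} if $\gamma\ge0$ and $\gamma$ is smaller than every positive element of $\Gamma_\nu$. The number of initial elements is the {\it initial index} $\epsilon(\omega|\nu)$.

These invariants govern the finiteness of the integral closure $D$ of $V_\nu$ in $L$.

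\begin{Theorem}[{\cite[Theorem 18.6]{End}}]\label{ThmEnd}
The $V_\nu$-module $D$ is finitely generated precisely when every extension $\omega'$ of $\nu$ to $L$ has $d(\omega'|\nu)=1$ and $\epsilon(\omega'|\nu)=e(\omega'|\nu)$.
\end{Theorem}

The ring $V_\omega$ is said to be {\it essentially finitely generated} over $V_\nu$ if it is a localization of some $V_\nu[z_1,\ldots,z_m]$. Knaf asked whether this property can be read off from $\omega$ alone.

\begin{Question}[Knaf]\label{QKnaf}
Is essential finite generation of $V_\omega$ over $V_\nu$ equivalent to the two equalities $d(\omega|\nu)=1$ and $\epsilon(\omega|\nu)=e(\omega|\nu)$?
\end{Question}

Knaf showed that the equalities are necessary \cite[Theorem 4.1]{CN}. Their sufficiency was proved for inertial extensions in \cite[Theorem 1.3]{KN}, for valuations centered on two-dimensional excellent local domains in \cite{CN}, and for Abhyankar valuations in \cite{CN} and \cite{C2}. Using local monomialization and embedded resolution along a valuation, Cutkosky obtained the following theorem, which is the subject of this paper.

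\begin{Theorem}[{\cite[Theorem 1.3]{C1}}]\label{TheoremA}
Suppose that $K$ is an algebraic function field over a field $k$ of characteristic zero, that $\nu$ is a valuation of $K$ which is trivial on $k$, and that $\omega$ extends $\nu$ to a finite extension $L$ of $K$. Then $\epsilon(\omega|\nu)=e(\omega|\nu)$ if and only if $V_\omega$ is essentially finitely generated over $V_\nu$.
\end{Theorem}

Datta \cite{Da} later answered Question \ref{QKnaf} affirmatively in general. His argument gives the simplest earlier proof of Theorem \ref{TheoremA} that we know. It obtains finiteness over the henselization $V_\nu^h$ from Theorem \ref{ThmEnd}, and then descends by determining the structure of $D\otimes_{V_\nu}V_\nu^h$ and approximating this ring by finite subalgebras. Necessity comes from Knaf's theorem or from Zariski's Main Theorem. To deduce Theorem \ref{TheoremA} one also needs Ostrowski's theorem that $d(\omega|\nu)=1$ in residue characteristic zero. For pure extensions there is another proof, by key polynomials, due to Novacoski \cite{No}.

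Our proof of Theorem \ref{TheoremA} uses none of these results and never leaves the extension $L/K$, except to write a trace as a sum of conjugates. We take a finite $V_\nu$-subalgebra $B$ of $D$ in which all values and all residues of $V_\omega$ occur. Its dual $B^*$ under the trace form is a finite $V_\nu$-module, and we find an element $\delta$ such that
$$
D\subset\delta^{-1}B^*\subset V_\omega.
$$
Thus a basis of $\delta^{-1}B^*$ generates $V_\omega$ up to localization. The two inclusions come from the two lemmas of Section \ref{SecTrace}, and the same lemmas give the converse.

The use of $B^*$ to bound an integral closure goes back to Dedekind. The closest precedent for our argument is van den Dries's treatment of inertial extensions, presented by Kuhlmann and Novacoski in \cite[Theorem 1.3]{KN}. There one has $D\subset h'(\eta)^{-1}V_\nu[\eta]\subset V_\omega$ for a henselian generator $\eta$ with minimal polynomial $h$, and the middle term is the dual of $V_\nu[\eta]$. Our Lemma \ref{LemOnto} replaces the henselian generator, and it allows ramification. The device of isolating $\omega$ from the other extensions of $\nu$ by a suitable element of $D$ is used in both \cite{KN} and \cite{Da}.

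The proof of Theorem \ref{TheoremA} is complete at the end of Section \ref{SecMain}. Section \ref{SecGen} is a supplement, in which we give a short proof of Datta's theorem itself.

\section{Preliminaries and Notation}\label{SecPrem}

In this section $L/K$ is any finite extension, of degree $n$. We abbreviate the invariants of $\omega|\nu$ to $e$, $f$, $d$ and $\epsilon$. For a subring $A$ of $V_\omega$ we put $A_\omega=A_{m_\omega\cap A}$. We fix an extension $\overline\omega$ of $\omega$ to an algebraic closure $\overline K$ of $L$. The following textbook facts \cite[Chapter VI, \S3.6 and \S8]{NB} will be used freely.
\begin{enumerate}
\item[1)] The indices $e$ and $f$ are finite.
\item[2)] The ring $D$ has finitely many maximal ideals, and its localizations at them are the valuation rings of the extensions of $\nu$ to $L$. In particular $V_\omega=D_\omega$.
\item[3)] A finitely generated torsion-free $V_\nu$-module is free.
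\end{enumerate}

The difference of two distinct initial elements, taken with the positive sign, is initial and nonzero, so it does not lie in $\Gamma_\nu$. Hence $\epsilon\le e$, and
\begin{equation}\label{eqCoset}
\epsilon=e\ \mbox{ if and only if every coset of $\Gamma_\nu$ in $\Gamma_\omega$ has an initial element.}
\end{equation}
It is also immediate from the definition that
\begin{equation}\label{eqRound}
\mbox{if $\gamma$ is initial, $\lambda\in\Gamma_\nu$ and $\lambda\ge-\gamma$, then $\lambda\ge0$.}
\end{equation}

Let $P=m_\omega\cap D$. By the Chinese remainder theorem, we can fix $t\in D$ which is congruent to $1$ modulo $P$ and lies in all other maximal ideals of $D$. Let
$$
S=\{s\in V_\nu[t]\mid\omega(s)=0\}.
$$
By an {\it order} we mean a finitely generated $V_\nu$-subalgebra of $D$ which contains $t$ and spans $L$ over $K$. An order is a free $V_\nu$-module of rank $n$, and every finite subset of $D$ lies in an order.

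\begin{Lemma}\label{LemLoc}
If $B$ is a ring with $V_\nu[t]\subset B\subset D$, then $B_\omega=S^{-1}B$. In particular, $V_\omega=S^{-1}D$.
\end{Lemma}

\begin{proof}
The ring $S^{-1}B$ is integral over the local ring $S^{-1}V_\nu[t]$. So each of its maximal ideals comes from a prime $Q$ of $B$ lying over $m_\omega\cap V_\nu[t]$. A prime of $D$ lying over $Q$ contains $m_\nu$, so it is maximal, and it does not contain $t$, so it is $P$. Thus $Q=P\cap B$, and $S^{-1}B$ is local and equal to $B_\omega$.
\end{proof}

We say that an order $B$ is {\it full} if every nonnegative element of $\Gamma_\omega$ is the value of an element of $B$, and $B$ maps onto $V_\omega/m_\omega$.

\begin{Lemma}\label{LemFull}
If $V_\omega$ is essentially finitely generated over $V_\nu$, then $V_\omega=B_\omega$ for a full order $B$. If $\epsilon=e$, then a full order exists.
\end{Lemma}

\begin{proof}
Since $V_\omega=S^{-1}D$, any finite subset of $V_\omega$ lies in $B_\omega$ for some order $B$. The rings $B$ and $B_\omega$ have the same values. They also have the same residues, because $m_\omega\cap B$ is a maximal ideal of $B$.

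If $V_\omega$ is a localization of $V_\nu[z_1,\ldots,z_m]$, take $B$ with all $z_i\in B_\omega$. Elements of $B_\omega$ of value zero are units of $B_\omega$, so $B_\omega=V_\omega$ and $B$ is full.

If $\epsilon=e$, take $B$ such that $B_\omega$ contains an element of each initial value and a lift of a basis of $V_\omega/m_\omega$ over $V_\nu/m_\nu$. By (\ref{eqCoset}) and (\ref{eqRound}), every nonnegative element of $\Gamma_\omega$ is the sum of an initial element and a nonnegative element of $\Gamma_\nu$. So $B$ is full.
\end{proof}

\section{Values of traces}\label{SecTrace}

We now assume that $V_\nu/m_\nu$ has characteristic zero. Then $L/K$ is separable, and its trace is $\Tr=\sigma_1+\cdots+\sigma_n$, where the $\sigma_i$ are the $K$-embeddings of $L$ into $\overline K$ and $\sigma_1$ is the inclusion. As $V_{\overline\omega}$ is integrally closed, $\sigma_i(D)\subset V_{\overline\omega}$ for all $i$.

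\begin{Lemma}\label{LemBound}
For each $\gamma\in\Gamma_\omega$ there is $\delta\in L$ such that $\omega(\delta)=\gamma$ and $\nu(\Tr(\delta y))\ge\gamma$ for all $y\in D$.
\end{Lemma}

\begin{proof}
Choose $x\in L$ with $\omega(x)=\gamma$ and $c\in K$ with $\nu(c)=e\gamma$. By Lemma \ref{LemLoc} there is $s\in S$ with $sx^e/c\in D$. Put $\delta=sx$. For $y\in D$ we have $(\delta y)^e/c\in D$, so $\overline\omega(\sigma_i(\delta y))\ge\gamma$ for all $i$. The same bound then holds for the sum $\Tr(\delta y)$.
\end{proof}

\begin{Lemma}\label{LemOnto}
Suppose that $B$ is a full order and $0\ne x\in L$. Then $\Tr(xB)$ contains every $c\in K$ with $\nu(c)\ge\omega(x)$.
\end{Lemma}

\begin{proof}
We may assume that $c\ne0$ and, replacing $x$ with $x/c$, that $c=1$. Then $\omega(x)\le0$. Using fullness, Lemma \ref{LemLoc}, and fullness again, choose in turn
\begin{itemize}
\item $b\in B$ with $\omega(xb)=0$,
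\item $s\in S$ with $xbs\in D$,
\item $b'\in B$ with $xbsb'\equiv1$ modulo $P$.
\end{itemize}
The element $y=xbsb't$ belongs to $xB\cap D$. It is congruent to $1$ modulo $P$ and lies in all other maximal ideals of $D$.

Each $P_i=D\cap\sigma_i^{-1}(m_{\overline\omega})$ is a prime containing $m_\nu$, hence a maximal ideal of $D$. So the residue of $\sigma_i(y)$ is $1$ if $P_i=P$ and is $0$ otherwise. The residue of $\Tr(y)$ is therefore the number of indices $i$ with $P_i=P$. This number is positive since $P_1=P$, and the residue characteristic is zero, so $\Tr(y)$ is a unit of $V_\nu$. Thus the $V_\nu$-module $\Tr(xB)$ contains $1$.
\end{proof}

\section{Analysis of the condition $\epsilon(\omega|\nu)=e(\omega|\nu)$}\label{SecMain}

In Theorem \ref{TheoremA} the residue field of $\nu$ contains $k$. That theorem is therefore a special case of the following one.

\begin{Theorem}\label{TheoremB}
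Suppose that $\nu$ is a valuation of a field $K$ with residue characteristic zero, and that $\omega$ extends $\nu$ to a finite extension $L$ of $K$. Then $\epsilon(\omega|\nu)=e(\omega|\nu)$ if and only if $V_\omega$ is essentially finitely generated over $V_\nu$.
\end{Theorem}

\begin{proof}
Under either condition, Lemma \ref{LemFull} provides a full order $B$.

First suppose that $\epsilon=e$. Let $b_1,\ldots,b_n$ be a $V_\nu$-basis of $B$, and let $b_1^*,\ldots,b_n^*$ be the dual basis of $L$ for the trace form. Then
$$
B^*:=\{x\in L\mid\Tr(xB)\subset V_\nu\}=V_\nu b_1^*+\cdots+V_\nu b_n^*.
$$
Let $\gamma$ be the largest initial element, and let $\delta$ be given by Lemma \ref{LemBound} for the value $-\gamma$. We claim that
\begin{equation}\label{eqMain}
\delta D\subset B^*\subset\delta V_\omega.
\end{equation}
The elements of $\Tr(\delta D)$ have value at least $-\gamma$, so they lie in $V_\nu$ by (\ref{eqRound}). Since $DB=D$, this is the first inclusion. For the second, suppose that $x\in L$ and $\omega(x)<-\gamma$. Then $-\omega(x)$ is positive and not initial, so there is $c\in K$ with $0<\nu(c)\le-\omega(x)$. By Lemma \ref{LemOnto}, $1/c\in\Tr(xB)$. Since $1/c\notin V_\nu$, we get $x\notin B^*$. This proves (\ref{eqMain}).

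Put $z_i=b_i^*/\delta$. By (\ref{eqMain}) we have $D\subset V_\nu[z_1,\ldots,z_n]\subset V_\omega$. Since $D_\omega=V_\omega$, it follows that
$$
V_\omega=V_\nu[z_1,\ldots,z_n]_\omega.
$$

Now suppose that $V_\omega$ is essentially finitely generated over $V_\nu$. Let $\gamma\in\Gamma_\omega$ be arbitrary, and let $\delta$ be given by Lemma \ref{LemBound} for the value $\gamma$. Lemmas \ref{LemBound} and \ref{LemOnto} together show that
$$
\Tr(\delta B)=\{c\in K\mid\nu(c)\ge\gamma\}.
$$
The right side is nonzero, since $e|\gamma|\in\Gamma_\nu$, and the left side is a finitely generated $V_\nu$-module. Hence there is a least $\lambda\in\Gamma_\nu$ with $\lambda\ge\gamma$. No $\mu\in\Gamma_\nu$ satisfies $0<\mu\le\lambda-\gamma$, since $\lambda-\mu$ would contradict the minimality of $\lambda$. So $\lambda-\gamma$ is an initial element of the coset $-\gamma+\Gamma_\nu$. By (\ref{eqCoset}), $\epsilon=e$.
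\end{proof}

\section{Arbitrary characteristic}\label{SecGen}

In positive residue characteristic the trace in Lemma \ref{LemOnto} can fail to be a unit. We replace it with the characteristic polynomial of $t$. The resulting argument is a local version of the dimension count behind Theorem \ref{ThmEnd}. We keep the notation of Section \ref{SecPrem}, and take all dimensions over $V_\nu/m_\nu$.

The ideal $m_\nu V_\omega$ consists of the elements of $V_\omega$ whose value is not initial. Filtering $V_\omega/m_\nu V_\omega$ by value gives $\epsilon$ successive quotients, each isomorphic to $V_\omega/m_\omega$. Thus, as in \cite[(18.5)]{End},
\begin{equation}\label{eqDim}
\dim V_\omega/m_\nu V_\omega=\epsilon f.
\end{equation}

We use two more standard facts \cite{End}. The extensions of a valuation ring to an algebraic closure are all conjugate. Further, $K^h$ is the separable extension of $K$ for which $G=\Aut(\overline K/K^h)$ is the stabilizer of $V_{\overline\omega}$ in $\Aut(\overline K/K)$, and $L^h=LK^h$.

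\begin{Lemma}\label{LemDim}
For every order $B$ we have $\dim B_\omega/m_\nu B_\omega=[L^h:K^h]$.
\end{Lemma}

\begin{proof}
List the $K$-embeddings of $L$ into $\overline K$ as $\sigma_1,\ldots,\sigma_n$, repeating each as often as the inseparable degree of $L/K$. Let $P_i=D\cap\sigma_i^{-1}(m_{\overline\omega})$, and let $r$ be the number of $i$ with $P_i=P$. The characteristic polynomial of $t$ on the free module $B$ is $\prod(X-\sigma_i(t))$. As in the proof of Lemma \ref{LemOnto}, its reduction modulo $m_\nu$ is $(X-1)^rX^{n-r}$.

The Artinian ring $B/m_\nu B$ is the product of its localizations at maximal ideals, and these ideals are contracted from $D$. So $t-1$ is nilpotent on the factor $B_\omega/m_\nu B_\omega$, and $t$ is nilpotent on the other factors. Hence $\dim B_\omega/m_\nu B_\omega=r$.

It remains to identify $r$. We have $P_i=P$ if and only if $\sigma_i^{-1}(V_{\overline\omega})=V_\omega$. By conjugacy over $L$, this holds if and only if $\sigma_i$ extends to an element of $G$, that is, to a $K^h$-embedding of $L^h$. Since $K^h/K$ is separable, $L^h/K^h$ and $L/K$ have the same inseparable degree. Thus $r=[L^h:K^h]$.
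\end{proof}

\begin{Theorem}[Knaf \cite{CN}, Datta \cite{Da}]\label{TheoremC}
For every finite extension of valued fields, $V_\omega$ is essentially finitely generated over $V_\nu$ if and only if $d(\omega|\nu)=1$ and $\epsilon(\omega|\nu)=e(\omega|\nu)$.
\end{Theorem}

\begin{proof}
Since $\epsilon\le e$ and $d\ge1$, the two equalities amount to $\epsilon f=[L^h:K^h]$. If $V_\omega$ is essentially finitely generated, this follows from Lemma \ref{LemFull}, Lemma \ref{LemDim} and (\ref{eqDim}).

Conversely, suppose that $\epsilon f=[L^h:K^h]$. Choose an order $B$ such that $B_\omega$ contains a lift of a basis of $V_\omega/m_\nu V_\omega$. Let $y\in D$ and $C=B[y]$. The map $C_\omega/m_\nu C_\omega\rightarrow V_\omega/m_\nu V_\omega$ is surjective, so it is bijective by Lemma \ref{LemDim} and (\ref{eqDim}). Hence $C_\omega=B_\omega+m_\nu C_\omega$. By Lemma \ref{LemLoc}, $C_\omega=S^{-1}C$ is a finite module over the local ring $B_\omega=S^{-1}B$, so Nakayama's lemma gives $C_\omega=B_\omega$. Thus $D\subset B_\omega$, and $V_\omega=B_\omega$.
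\end{proof}

\end{document}
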